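\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{dfn}[thm]{Definition}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\sfA{\mathsf A}
\newcommand\nbA{\nabla_{\mathbf A}}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\dd{\,\mathrm d}
\newcommand\ov{\overline}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Landau Hamiltonians and periodic curves]{Absolute continuity for the Landau Hamiltonian with edges and $\delta$-potentials on periodic curves}
\author{Claude}
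\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a charged particle in the plane in the presence of a homogeneous magnetic field and of an infinite periodic $C^{1,1}$-curve $\Sigma$ of arbitrary shape. If $\Sigma$ is an edge, carrying a Dirichlet, Neumann or periodic Robin condition, we prove that the spectrum is purely absolutely continuous. This holds for every field strength and at all energies, including the Landau levels. If $\Sigma$ carries a potential $g\alpha\delta_\Sigma$ with a positive periodic density $\alpha$, the same is true for all real coupling constants $g$ outside a countable set. The resolvent estimate of Thomas fails in a homogeneous field. We replace it by a construction of exact solutions with complex quasimomentum, whose boundary values are quadratically close to the Fourier basis associated with the harmonic measure of $\Sigma$.
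\end{abstract}

\maketitle

\section{Introduction}

A homogeneous magnetic field $B>0$ confines a charged particle in the plane: the spectrum of the Landau Hamiltonian consists of the infinitely degenerate eigenvalues $\Lambda_q=B(2q+1)$, $q\in\N_0$. Behrndt, Exner, Holzmann and Lotoreichik \cite{BEHL20} studied what happens when a $\delta$-potential on a compact curve is added; see also \cite{BHLR22}. Clusters of eigenvalues split off the Landau levels, but the spectrum stays pure point. Transport requires an infinite curve. It is expected that the particle then travels along the curve, and for impenetrable curves this is the mechanism behind the edge currents of the quantum Hall effect \cite{H82}. For a straight line the variables separate, see \cite{DP99,ES24}. For any other shape one has to ask whether the curve can also trap the particle.

This paper treats the question for periodic curves. Let
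\[
 \nbA:=i\nabla+\mathbf A,\qquad \mathbf A(x,y):=(0,Bx)^\top ,
\]
and let $\Sigma$ be a simple $C^{1,1}$-curve which is periodic in the $y$-direction. It need not be a graph, and it may have deep bays and narrow necks. We consider $\nbA^2$ on one side of $\Sigma$, with one of the boundary conditions
\begin{equation}\label{eq:bc}
 u|_\Sigma=0\qquad\text{or}\qquad (\partial_n^{\mathbf A}u+\beta u)|_\Sigma=0 ,
\end{equation}
where $\partial_n^{\mathbf A}$ is the magnetic normal derivative and $\beta$ is real, bounded and periodic. We also consider the periodic leaky wire
\begin{equation}\label{eq:wire}
 \sfA_{g\alpha}=\nbA^2+g\alpha\delta_\Sigma\quad\text{in }L^2(\R^2),
\end{equation}
with a bounded periodic function $\alpha>0$ and $g\in\R$. All these operators have a band structure, and the problem is to exclude flat bands.

Two groups of earlier results come close to this problem. The first concerns edge states. Positive commutator estimates give purely absolutely continuous spectrum, in parts of the Landau gaps, for confining potentials and for suitable Dirichlet edges \cite{MMP99,DP99,FGW00,HS08}. They rely on the current having a definite sign. Such a sign is available for a Dirichlet edge which is a graph, but it is lost already for the straight Neumann edge. Index arguments \cite{BW22,LT22} show under weak hypotheses that delocalized edge spectrum is present, but they do not exclude additional eigenvalues. A periodic array of point interactions was analysed in \cite{EJK99}.

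The second group rests on the method of Thomas \cite{T73}, who showed that the fibre resolvent is small at large complex quasimomentum $k$. It has been extended to $\delta$-potentials on periodic systems of curves \cite{BSS01}, to periodic waveguides \cite{SW02,SS03}, and to partially periodic operators \cite{FK04,FS04}; for strongly coupled leaky wires see \cite{BDE03}. In these works the vector potential is absent or bounded. For a homogeneous field on a half-plane the free estimate is false, since the projection of the free fibre operator onto the lowest Landau level has norm $e^{(\Im k)^2/B}$. The difficulty is not merely technical. Doubly periodic potentials at rational flux generically produce no flat bands \cite{Kl10}, but some non-constant smooth periodic potentials do \cite{D26}; compare also \cite{NV97}.

Our first main result, Theorem~\ref{thm:edge}, states that \emph{the Landau Hamiltonian with a periodic edge and either of the conditions \eqref{eq:bc} has purely absolutely continuous spectrum}. Nothing is assumed about the size of $B$ or $\beta$, the period, the shape of the edge, or the energy. To our knowledge this was not known for Dirichlet edges with overhangs, nor for any general class of curved Neumann or Robin edges.

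Our second main result, Theorem~\ref{thm:wire}, concerns the operator \eqref{eq:wire}. For $g\ne0$ it has no singular continuous spectrum and no Landau level remains an eigenvalue. Moreover, \emph{its spectrum is purely absolutely continuous for all $g\in\R$ outside a countable set}. If $\Sigma$ is a straight line and $\inf\alpha>0$, then $g=0$ is the only exception (Proposition~\ref{prop:line}). We do not know whether this is so for every periodic curve.

The proof for edges runs as follows. Let $B=1$, $z=x+iy$, and let the domain lie to the right of $\Sigma$. For large $\Im\kappa>0$, the solution with momentum $\kappa$ which decays as $x\to+\infty$ resembles the holomorphic function $e^{\kappa z}$ if $\Re\kappa<\Im\kappa$. It resembles the antiholomorphic function $e^{-\kappa\bar z}$ if $\Re\kappa>\Im\kappa$. Let $\Phi$ map the domain conformally onto a half-plane. An integral operator in the spirit of Vekua \cite{V67} produces exact solutions which resemble $e^{\kappa\Phi}$ and $e^{-\kappa\ov\Phi}$. On $\Sigma$ these two families fit together into one Fourier basis, and hence their boundary values are complete. By Green's formula this rules out eigenfunctions. Conformal maps were used for periodic waveguides in \cite{SW02,SS03}, where they transform the operator; here they only provide the phases. For the leaky wire we continue a hypothetical flat band in the coupling constant, passing through $g=0$ if necessary, until it contradicts the result for Dirichlet edges or a completeness property of the Landau eigenfunctions.

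\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts on the free operator, on Hermite functions and on conformal maps. In Section~\ref{sec:op} we define the operators and reduce the absence of eigenvalues for edges to a completeness problem on $\Sigma$. This problem is solved in Section~\ref{sec:complete}. The main results are stated and proved in Section~\ref{sec:main}. An asymptotic formula for Hermite functions is derived in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

After a dilation we may assume that $B=1$. We write $z=x+iy$, so that
\[
 \nbA^2=-\partial_x^2+(i\partial_y+x)^2,\qquad \cL:=\{\Lambda_q=2q+1:q\in\N_0\}.
\]

\subsection{Solutions with separated variables}
We use the following properties of the Hermite function $H_\mu(\xi)$, see \cite[Chapter~10]{Le72}. It is entire in $(\mu,\xi)$, it solves $H''-2\xi H'+2\mu H=0$, and
\begin{align}
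 H_\mu(\xi)&=\frac1{\Gamma(-\mu)}\int_0^\infty t^{-\mu-1}e^{-t^2-2\xi t}\dd t,\qquad \Re\mu<0,\label{eq:Hint}\\
 H_\mu(\xi)&=e^{-i\pi\mu}H_\mu(-\xi)+c_\mu e^{\xi^2}H_{-\mu-1}(i\xi),\qquad
 c_\mu:=\frac{2^{\mu+1}\sqrt\pi\,e^{-i\pi(\mu+1)/2}}{\Gamma(-\mu)}.\label{eq:conn}
\end{align}
For $\mu\notin\N_0$ we have $c_\mu\neq0$, and $H_\mu(\xi)$ and $H_\mu(-\xi)$ are linearly independent.

Let $E=2\nu+1\in\R$ and $\kappa\in\C$. A function $e^{i\kappa y}\varphi(x)$ solves $\nbA^2v=Ev$ if and only if $\mathsf h(\kappa)\varphi=E\varphi$, where $\mathsf h(\kappa)=-\partial_x^2+(x-\kappa)^2$. Up to a factor, the only such solution with $\varphi$ square integrable at $+\infty$ is
\[
 W_\kappa:=e^{-x^2/2+\kappa z}H_\nu(x-\kappa).
\]
At $-\infty$ the same holds with $H_\nu(\kappa-x)$. Hence $\mathsf h(\kappa)$, which has compact resolvent in $L^2(\R)$, has spectrum $\cL$ for every $\kappa\in\C$.

Now let $E\notin\cL$ and $\Im\kappa>0$. With principal branches, put
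\begin{align*}
 p^+(x,\kappa)&:=\begin{cases}(-2\kappa)^{-\nu}H_\nu(x-\kappa),&\Re\kappa<0,\\ (2\kappa)^{-\nu}H_\nu(\kappa-x),&\Re\kappa\ge0,\end{cases}\\
 p^-(x,\kappa)&:=(-2i\kappa)^{\nu+1}H_{-\nu-1}(i(x-\kappa)).
\end{align*}
For a complex number $z$ we write $z^+:=z$ and $z^-:=\bar z$. The functions
\[
 X^\pm_\kappa:=e^{\mp x^2/2\pm\kappa z^\pm}p^\pm(x,\kappa)
\]
solve $\nbA^2v=Ev$, and \eqref{eq:conn} gives
\begin{equation}\label{eq:W}
 (-2\kappa)^{-\nu}W_\kappa=\begin{cases}X_\kappa^+,&\Re\kappa<0,\\ X_\kappa^++s(\kappa)X_\kappa^-,&\Re\kappa\ge0,\end{cases}
\end{equation}
where $s(\kappa):=c_\nu(-2\kappa)^{-\nu}(-2i\kappa)^{-\nu-1}e^{\kappa^2}$. In particular,
\begin{equation}\label{eq:s}
 |s(\kappa)|=|c_\nu|\,|2\kappa|^{-2\nu-1}e^{\Re\kappa^2}.
\end{equation}
The next proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:laplace}
There are entire functions $R^\pm$ on $\C^2$ with the following property. Fix $T\neq0$ with $\arg T=3\pi/8$ and define $\rho^\pm$ by
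\[
 p^\pm(x,\kappa)=1+\int_0^{T^\pm}R^\pm(t,x)e^{\pm\kappa t}\dd t+\rho^\pm(x,\kappa).
\]
Then, as $|\kappa|\to\infty$ and locally uniformly in $x\in\C$:
\begin{itemize}
\item[\rm(i)] $p^\pm=1+O(|\kappa|^{-1})$ for $\Im\kappa>0$;
\item[\rm(ii)] $\rho^\pm=O(e^{-|T||\kappa|/10})$, where $\arg\kappa\in[\pi/5,\pi)$ for $\rho^+$ and $\arg\kappa\in(0,\pi/2]$ for $\rho^-$.
\end{itemize}
By Cauchy's inequalities these estimates may be differentiated in $x$.
\end{prop}

\subsection{Periodic curves}
The following is assumed throughout.

\begin{hyp}\label{hyp}
The curve $\Sigma\subset\C$ has an injective $C^{1,1}$ arc-length parametrization $\gamma\colon\R\to\C$ with $\gamma(t+l)=\gamma(t)+iL$ for some $l,L>0$.
\end{hyp}

A function is called periodic if it is invariant under $z\mapsto z+iL$. We put $\omega:=2\pi/L$ and $\Sigma^0:=\gamma([0,l))$, and fix $x_1$ with $\Sigma\subset\{|x|<x_1\}$. The curve divides the plane into simply connected domains $\Omega_\pm\supset\{\pm x\ge x_1\}$. The rotation $z\mapsto-z$ preserves $\nbA^2$, so for edges it suffices to consider $\Omega:=\Omega_+$. Its outer unit normal is $n$, and $\partial_n^{\mathbf A}:=\partial_n-i\,n\cdot\mathbf A$.

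The map $\zeta=e^{-\omega z}$ sends $\Omega$ onto $D\setminus\{0\}$, where $D\ni0$ is a Jordan domain of class $C^{1,1}$. Let $\phi$ map $D$ conformally onto the unit disc, with $\phi(0)=0$ and $\phi'(0)>0$. A translation of $\Sigma$ in the $x$-direction dilates $D$. For our operators it is a unitary equivalence, given by a magnetic translation, which shifts the quasimomentum by a real constant. So we may assume that $\phi'(0)=1$, and we set
\[
 \Phi(z):=z-\omega^{-1}\log\big(\phi(\zeta)/\zeta\big).
\]
Then $\Phi$ maps $\Omega$ conformally onto $\{\Re w>0\}$, and $\Phi(z)-z$ is a bounded holomorphic function of $\zeta\in D$ which vanishes at $\zeta=0$. By the Kellogg--Warschawski theorem \cite[Section~3.3]{Po92}, $\Phi'$ is H\"older continuous on $\ov\Omega$, and both $\Phi'$ and $1/\Phi'$ are bounded. On $\Sigma$ we write
\[
 \Phi=i\theta,\qquad\text{and note that}\qquad \partial_n\Phi=-|\Phi'| .
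\]
Thus $\theta$ is a real parameter on $\Sigma$ which increases by $L$ over one period. By Privalov's theorem on conjugate functions there is also a function $\psi$, holomorphic in $\zeta\in D$ and of class $C^1$ on $\ov D$, such that
\begin{equation}\label{eq:psi}
 2\Re\psi=x^2\quad\text{on }\Sigma .
\end{equation}

\section{Landau Hamiltonians with periodic edges and $\delta$-potentials}\label{sec:op}

\subsection{Definitions and fibre operators}
For an open set $O$ let $\cH^1(O)=\{u\in L^2(O):|\nbA u|\in L^2(O)\}$. Since $\Sigma$ is periodic and $\mathbf A$ is bounded near $\Sigma$, the form $\|u\|^2_{L^2(\Sigma)}$ is infinitesimally bounded with respect to $\|\nbA u\|^2_{L^2(\Omega)}$. Hence the forms below are closed and bounded from below.

\begin{dfn}
Let $\alpha,\beta\in L^\infty(\Sigma)$ be real and periodic, and let $g\in\R$. We denote by $\sfA_{\rm D}$, $\sfA_{{\rm R},\beta}$ and $\sfA_{g\alpha}$ the self-adjoint operators associated with the respective forms
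\begin{align*}
 &\|\nbA u\|^2_{L^2(\Omega)},&&u\in\cH^1(\Omega),\ u|_\Sigma=0,\\
 &\|\nbA u\|^2_{L^2(\Omega)}+(\beta u,u)_{L^2(\Sigma)},&&u\in\cH^1(\Omega),\\
 &\|\nbA u\|^2_{L^2(\R^2)}+g(\alpha u,u)_{L^2(\Sigma)},&&u\in\cH^1(\R^2).
\end{align*}
The first two are called edge operators.
\end{dfn}

For $k\in\C$ we put $k_j:=k+j\omega$, $j\in\Z$, and call $u$ \emph{$k$-quasiperiodic} if $u(z+iL)=e^{ikL}u(z)$. The \emph{$j$-th mode} of such a function on $\{x>x_1\}$ is the term $e^{ik_jy}\varphi_j(x)$ of its Fourier series. The symbols $\cH^1_k(O)$, $L^2_k(\Sigma)$ and $H^s_k(\Sigma)$ denote the spaces of $k$-quasiperiodic functions, with norms taken over $O^0:=O\cap\{0<y<L\}$ and $\Sigma^0$.

Let $\sfA$ be one of the three operators. Integrating its sesquilinear form over one period, with the first argument $k$-quasiperiodic and the second $\bar k$-quasiperiodic, we obtain the fibre operator $\sfA(k)$. We identify all fibres with spaces of periodic functions by means of the factor $e^{iky}$. The forms are then polynomials in $k$ on a fixed domain $\cD$. Thus $\sfA(k)$ is an entire family of type~(B) in the sense of \cite[Chapter~VII]{K95}, and $\sfA(k)^*=\sfA(\bar k)$. By Floquet theory, $\sfA$ is unitarily equivalent to $\int^\oplus_{[0,\omega)}\sfA(k)\dd k$.

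The free fibre operator is $\sfA_0(k)=\bigoplus_j\mathsf h(k_j)$. All summands are unitarily equivalent to $\mathsf h(i\Im k)$, and therefore
\begin{equation}\label{eq:free}
 \sigma(\sfA_0(k))=\cL,\qquad k\in\C .
\end{equation}

\begin{lem}\label{lem:fredholm}
Let $E\in\R\setminus\cL$. For every $k\in\C$ the operator $\sfA(k)-E\colon\cD\to\cD^*$ is Fredholm of index zero. The set of $k$ for which $E$ is an eigenvalue of $\sfA(k)$ is either discrete or equal to $\C$.
\end{lem}

\begin{proof}
For $\sfA_{g\alpha}$ we have a compact perturbation of the isomorphism $\sfA_0(k)-E$, since the trace map into $L^2(\Sigma^0)$ is compact.

For an edge operator let $\chi=\chi(x)$ be smooth, with $\chi=0$ for $x\le x_1$ and $\chi=1$ for $x\ge x_1+1$. Then
\[
 (\sfA_0(k)-E)\chi u=\chi(\sfA(k)-E)u-2\partial_x(\chi'u)+\chi''u .
\]
We use \eqref{eq:free} to estimate $\chi u$, and combine this with the coercivity of the form modulo $L^2$. The result is
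\[
 \|u\|_{\cD}\le C\|(\sfA(k)-E)u\|_{\cD^*}+C\|u\|_{L^2(\Omega^0\cap\{x<x_1+1\})}.
\]
The last norm is compact on $\cD$, so the kernel is finite-dimensional and the range is closed. The same holds for the adjoint. The index is constant in $k$ and vanishes for real $k$. The final assertion is the analytic Fredholm theorem.
\end{proof}

\begin{lem}\label{lem:ac}
The operator $\sfA$ has no singular continuous spectrum. A number $E$ is an eigenvalue of $\sfA$ if and only if it is an eigenvalue of $\sfA(k)$ for a set of real $k$ of positive measure.
\end{lem}

\begin{proof}
The second assertion is a general property of direct integrals. For real $k$ the spectrum of $\sfA(k)$ outside $\cL$ is discrete. By analytic perturbation theory, the set of pairs $(k,E)$ with $E\in\sigma(\sfA(k))\setminus\cL$ is covered by the graphs of countably many real-analytic functions on intervals. The preimage of a null set under a non-constant function of this kind is a null set. So the singular part of the spectral measure of $\sfA$ is carried by $\cL$ and the values of the constant functions. This set is countable.
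\end{proof}

\subsection{Reduction to a completeness problem}
Let $\cN(E,k)$ be the space of all $v\in C^1(\ov\Omega)\cap\cH_k^1(\Omega)$ with $\nbA^2v=Ev$ in $\Omega$. No boundary condition is imposed. We put
\[
 \cB v:=v|_\Sigma\quad\text{for }\sfA_{\rm D},\qquad
 \cB v:=(\partial_n^{\mathbf A}v+\beta v)|_\Sigma\quad\text{for }\sfA_{{\rm R},\beta}.
\]

\begin{lem}\label{lem:dual}
Let $\sfA$ be an edge operator, $E\in\R$ and $k\in\C$. If $\cB\cN(E,k)$ is dense in $L^2_k(\Sigma)$, then $E$ is not an eigenvalue of $\sfA(\bar k)$.
\end{lem}

\begin{proof}
Let $\sfA(\bar k)u=Eu$ and $v\in\cN(E,k)$. All products of a $k$-quasiperiodic function with $\bar u$ are periodic. Green's formula therefore reads
\[
 \int_{\Omega^0}\big(\nbA v\cdot\ov{\nbA u}-Ev\bar u\big)=\int_{\Sigma^0}\partial_n^{\mathbf A}v\,\bar u .
\]
In the Robin case the left-hand side equals $-\int_{\Sigma^0}\beta v\bar u$. Hence $\int_{\Sigma^0}\cB v\,\bar u=0$ for all $v$, and $u|_\Sigma=0$.

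In the Dirichlet case the right-hand side vanishes. Since $\Sigma$ is of class $C^{1,1}$, the function $u$ is locally in $H^2$ up to the boundary, and the left-hand side equals $\int_{\Sigma^0}v\,\ov{\partial_nu}$. Hence $\partial_nu|_\Sigma=0$.

In both cases the extension of $u$ by zero solves $\nbA^2u=Eu$ weakly in $\R^2$. It is thus real analytic, and it vanishes on $\Omega_-$. So $u=0$.
\end{proof}

The behaviour of a solution at infinity can be tested one mode at a time.

\begin{lem}\label{lem:modes}
Let $E\notin\cL$, and let $v\in C^1(\ov\Omega)$ be a $k$-quasiperiodic solution of $\nbA^2v=Ev$ in $\Omega$. If for every $j$ the $j$-th mode of $v$ is a multiple of $W_{k_j}$, then $v\in\cN(E,k)$.
\end{lem}

\begin{proof}
With $\chi$ as above, $f:=(\nbA^2-E)\chi v$ is smooth and has compact support in $x$. Put $\tilde v:=(\sfA_0(k)-E)^{-1}f\in\cH^1_k(\R^2)$. Each mode of $\chi v-\tilde v$ gives a solution of $\mathsf h(k_j)\varphi=E\varphi$ in $L^2(\R)$, so it vanishes. Thus $\chi v=\tilde v$.
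\end{proof}

\section{Completeness of boundary values}\label{sec:complete}

\subsection{Energies off the Landau levels}
The following theorem is the core of the paper.

\begin{thm}\label{thm:complete}
Let $E\in\R\setminus\cL$ and $k=b-\omega/2+ib$. If $b>0$ is sufficiently large, then $\cB\cN(E,k)$ is dense in $L^2_k(\Sigma)$.
\end{thm}

We write $k_j=a_j+ib$, where $a_j=b+(j-\frac12)\omega$. Then $\Re k_j^2=(j-\frac12)\omega(a_j+b)$, and $a_j+b\ge|k_j|$ if $a_j\ge0$. So for large $b$, formula \eqref{eq:s} yields
\begin{equation}\label{eq:ssmall}
 \left.\begin{array}{ll}|s(k_j)|,& j\le0,\ a_j\ge0\\[2pt] |s(k_j)|^{-1},& j\ge1\end{array}\right\}
 \le\exp\Big(-\big(|j-\tfrac12|-\tfrac14\big)\omega|k_j|\Big).
\end{equation}
Thus $W_{k_j}$ changes its type between $j=0$ and $j=1$.

Our model functions are $e^{\mp x^2/2}f_m^\pm$, where
\[
 f_m^+:=e^{\psi+k_m\Phi},\qquad f_m^-:=e^{-\ov\psi-k_m\ov\Phi}.
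\]
We regard $f_m^\pm$ as a holomorphic function of $z^\pm$. By \eqref{eq:psi},
\begin{equation}\label{eq:model}
 e^{\mp x^2/2}f_m^\pm=e^{i\Im\psi}e^{ik_m\theta}\quad\text{on }\Sigma
\end{equation}
for both signs. The modulus of this function is $e^{-b\theta}$, so we measure errors by
\[
 \|v\|_m:=\sup_\Sigma\,e^{b\theta}\big(|v|+|k_m|^{-1}|\nabla v|\big).
\]

For $x\ge x_1$, the Taylor expansion in $\zeta=e^{-\omega z}$ gives
\begin{equation}\label{eq:F}
 f_m^\pm=\sum_jF^\pm_{jm}e^{\pm k_jz^\pm},\qquad F^+_{jm}=0\ \text{ for }j>m,\qquad F^-_{jm}=0\ \text{ for }j<m .
\end{equation}
We shall use $f_m^+$ only for $m\le J$ and $f_m^-$ only for $m>-J$, where $J\in\N$ will be chosen in a moment. Let $b$ be large compared with $J$. Then all indices $j$ which occur in \eqref{eq:F} satisfy
\begin{equation}\label{eq:kmkj}
 |k_m|\le2|k_j| ,
\end{equation}
and $k_j$ lies in the corresponding sector of Proposition~\ref{prop:laplace}\,(ii).

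Recall that $\psi$ and $\Phi-z$ are bounded. We apply Cauchy's inequalities to $e^{\psi+k_m(\Phi-z)}$, and to its counterpart for $f_m^-$, as functions of $\zeta$ and $\bar\zeta$. On $\Sigma$, the functions $x$ and $\theta-y$ are bounded. Together with \eqref{eq:kmkj} this gives a constant $C_0\ge x_1$, independent of $J$ and $b$, such that
\begin{equation}\label{eq:C0}
 |F^\pm_{jm}|\le e^{C_0|k_j|},\qquad \|e^{k_jz}\|_m+\|e^{-k_j\bar z}\|_m\le e^{C_0|k_j|}.
\end{equation}

Now we fix $J$ with $J\omega\ge2C_0+3$. We also fix $T$ with $\arg T=3\pi/8$, so large that $|T|\ge10(2C_0+3)$, $\Re T>2x_1$, and
\begin{equation}\label{eq:dir}
 \big|\arg\big(\Phi(z+T)-\Phi(z)\big)-3\pi/8\big|\le\pi/100,\qquad z\in\ov\Omega .
\end{equation}
From now on $C$ denotes constants independent of $b$, $m$ and $j$, and $b$ is large. By \eqref{eq:kmkj},
\begin{equation}\label{eq:sum}
 \sum_je^{-3|k_j|}\le e^{-|k_m|}\sum_je^{-|a_j|}\le Ce^{-|k_m|},
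\end{equation}
where the sums run over the indices occurring in \eqref{eq:F}.

We first turn the model functions into exact solutions.

\begin{lem}\label{lem:U}
There are $k$-quasiperiodic solutions $U_m^+$, $m\le J$, and $U_m^-$, $m>-J$, of $\nbA^2v=Ev$ in $\Omega$ which belong to $C^1(\ov\Omega)$ and satisfy
\[
 U_m^\pm=\sum_jF^\pm_{jm}X^\pm_{k_j}\quad\text{for }x>x_1,\qquad
 \big\|U_m^\pm-e^{\mp x^2/2}f_m^\pm\big\|_m\le\frac C{|k_m|}.
\]
\end{lem}

\begin{proof}
Define $U_m^\pm:=e^{\mp x^2/2}(f_m^\pm+I^\pm+S^\pm)$, where
\[
 I^\pm:=\int_{z^\pm}^{z^\pm+T^\pm}R^\pm(t-z^\pm,x)f_m^\pm(t)\dd t,\qquad
 S^\pm:=\sum_jF^\pm_{jm}e^{\pm k_jz^\pm}\rho^\pm(x,k_j).
\]
The path of integration runs in $\Omega$, or in its complex conjugate for the lower sign. Its choice is irrelevant because $\Omega$ is simply connected and $R^\pm$ is entire.

Regard $z^\pm$ and $x$ as independent complex variables. By \eqref{eq:C0} and Proposition~\ref{prop:laplace}\,(ii), the series $S^\pm$ converges locally uniformly for $\Re z>-x_1$ and $x\in\C$. So $U_m^\pm$ is real analytic in $\Omega$. It is also $k$-quasiperiodic and of class $C^1(\ov\Omega)$.

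For $x>x_1$ we integrate \eqref{eq:F} term by term along the straight segment. By the definition of $\rho^\pm$ this gives the stated series, which solves the equation. By analyticity, $U_m^\pm$ solves it in all of $\Omega$.

It remains to estimate $I^\pm$ and $S^\pm$ on $\Sigma$. From \eqref{eq:C0}, the choice of $T$ and \eqref{eq:sum} we get $\|S^\pm\|_m\le Ce^{-|k_m|}$.

For $I^\pm$ let $w=\Phi(z)$. We integrate along the preimage under $\Phi$ of the segment $[w,\Phi(z+T)]$, or along its conjugate. We have $\arg k_m\in[\pi/5,\pi)$ for the upper sign and $\arg k_m\in(0,\pi/2]$ for the lower sign. Hence \eqref{eq:dir} implies, for $w'$ on this segment,
\[
 \Re\big(\pm k_m(w'-w)^\pm\big)\le-\tfrac16|k_m|\,|w'-w| .
\]
So $|f_m^\pm|\le Ce^{-b\theta}e^{-|k_m||w'-w|/6}$ along the path, where $\theta=\theta(z)$. The kernel and $1/\Phi'$ are bounded there, and therefore $|I^\pm|\le C|k_m|^{-1}e^{-b\theta}$. The gradient of $I^\pm$ consists of integrals of the same type and of two endpoint terms, so $|\nabla I^\pm|\le Ce^{-b\theta}$. Thus $\|I^\pm\|_m\le C/|k_m|$.
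\end{proof}

In general these solutions grow at infinity. The next lemma removes the growth at a small cost on $\Sigma$.

\begin{lem}\label{lem:v}
For every $m\in\Z$ there is $v_m\in\cN(E,k)$ with
\[
 \big\|v_m-e^{\mp x^2/2}f_m^\pm\big\|_m\le\frac C{|k_m|},
\]
where the upper sign is taken for $m\le0$ and the lower sign for $m\ge1$.
\end{lem}

\begin{proof}
\emph{Step 1: modes away from the transition.} Let $\mathcal I:=\{j:-J<j\le J\}$, and put
\[
 V_m^+:=U_m^++\sum_{j\le-J,\ a_j\ge0}F^+_{jm}s(k_j)X^-_{k_j},\qquad
 V_m^-:=U_m^-+\sum_{j>J}F^-_{jm}s(k_j)^{-1}X^+_{k_j}.
\]
The first sum is finite. The second converges locally uniformly in $\R^2$, by \eqref{eq:ssmall} and Proposition~\ref{prop:laplace}\,(i). In both sums the factor $s(k_j)^{\pm1}$ is at most $e^{-J\omega|k_j|}$ in modulus. So \eqref{eq:C0}, the choice of $J$ and \eqref{eq:sum} give
\[
 \|V_m^\pm-U_m^\pm\|_m\le Ce^{-|k_m|}.
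\]
By \eqref{eq:W}, the $j$-th mode of $V_m^\pm$ is a multiple of $W_{k_j}$ for all $j\notin\mathcal I$. For $j\in\mathcal I$ it equals $F_{jm}^\pm X^\pm_{k_j}$. In view of \eqref{eq:F} and Lemma~\ref{lem:modes}, we can take $v_m:=V_m^+$ for $m\le-J$ and $v_m:=V_m^-$ for $m>J$.

\emph{Step 2: the remaining $2J$ modes.} Consider $v=\sum_{m\in\mathcal I}(\xi^+_mV_m^++\xi^-_mV_m^-)$ and the matrices $F^\pm=(F^\pm_{jm})_{j,m\in\mathcal I}$. By \eqref{eq:W} and Lemma~\ref{lem:modes}, $v$ belongs to $\cN(E,k)$ provided that
\begin{equation}\label{eq:system}
 \begin{aligned}
 (F^-\xi^-)_j&=s(k_j)\,(F^+\xi^+)_j,&&-J<j\le0,\\
 (F^+\xi^+)_j&=s(k_j)^{-1}(F^-\xi^-)_j,&&1\le j\le J .
 \end{aligned}
\end{equation}
We prescribe $\xi_m^+$ for $m\le0$ and $\xi_m^-$ for $m\ge1$. The unknowns are $\xi_m^-$ for $m\le0$ and $\xi_m^+$ for $m\ge1$. By \eqref{eq:F}, the left-hand sides of \eqref{eq:system} contain only the unknowns, and they form two triangular blocks.

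Since $\Phi-z$ vanishes at $\zeta=0$, the diagonal entries $F^\pm_{mm}$ are non-zero and independent of $b$. Every other entry is a fixed polynomial in $k_m$. Hence the matrices $F^\pm$ and the inverses of the two blocks grow at most like a power of $b$. On the other hand, the factors $s(k_j)^{\pm1}$ in \eqref{eq:system} are at most $e^{-\omega b/4}$ in modulus, by \eqref{eq:ssmall}. So for large $b$ a Neumann series solves \eqref{eq:system}, and the unknowns are bounded by $e^{-\omega b/5}$ times the prescribed data.

For $m\in\mathcal I$ we set the prescribed coefficient with index $m$ equal to $1$ and the others equal to $0$, and call the resulting function $v_m$. Since $\|V^\pm_{m'}\|_m\le C$ for $m,m'\in\mathcal I$, it satisfies the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
In the Dirichlet case, Lemma~\ref{lem:v} and \eqref{eq:model} show that
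\[
 \cB v_m=e^{i\Im\psi}e^{ik\theta}\big(e^{im\omega\theta}+r_m\big),
\]
where $r_m$ is periodic and $\sup|r_m|\le C/|k_m|$. In the Robin case we use $\partial_n\Phi=-|\Phi'|$ and the boundedness of $\beta$, $\mathbf A$ and $\nabla\psi$ on $\Sigma$. This gives
\[
 \mp k_m^{-1}\cB v_m=|\Phi'|\,e^{i\Im\psi}e^{ik\theta}\big(e^{im\omega\theta}+r_m\big)
\]
with the same bound on $r_m$. In both cases the prefactor does not depend on $m$, and multiplication by it maps $L^2((0,L),\dd\theta/L)$ isomorphically onto $L_k^2(\Sigma)$.

The functions $e^{im\omega\theta}$ form an orthonormal basis of the former space, and
\[
 \sum_m\|r_m\|^2\le C\sum_m\frac1{a_m^2+b^2}\le\frac Cb<1
\]
for large $b$. So the map $e^{im\omega\theta}\mapsto e^{im\omega\theta}+r_m$ differs from the identity by an operator of Hilbert--Schmidt norm less than one. It is therefore surjective.
\end{proof}

\subsection{Energies at the Landau levels}
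For $E=\Lambda_q$ and real $k$, the functions $W_{k_j}$ are eigenfunctions of $\sfA_0(k)$. In particular they belong to $\cN(\Lambda_q,k)$. In this case no further solutions are needed.

\begin{prop}\label{prop:landau}
Let $E=\Lambda_q$. For all but finitely many $k\in[0,\omega)$, the functions $\cB W_{k_j}$, $j\in\Z$, are complete in $L^2_k(\Sigma)$, and the functions $W_{k_j}|_\Sigma$ are complete in $H^1_k(\Sigma)$.
\end{prop}

\begin{proof}
Let $k\in(0,\omega)$ and $\mathcal E_k:=\operatorname{span}\{e^{k_jz}:j\in\Z\}$. Laurent polynomials are uniformly dense in $C(\partial D)$ by Walsh's theorem \cite[Chapter~II]{W69}. Hence $\mathcal E_k$ is dense in $L^2_k(\Sigma)$.

The linear combinations of the $W_{k_j}$ are the functions
\[
 v_F=e^{-x^2/2}\sum_{r=0}^qh_r(x)F^{(r)}(z),\qquad F\in\mathcal E_k,
\]
where the polynomials $h_r$ are defined by $H_q(x-\kappa)=\sum_rh_r(x)\kappa^r$. Note that $h_q=(-2)^q$. The Robin data of $v_F$ and the tangential derivative of $v_F|_\Sigma$ both have the form $\sum_{r=0}^{q+1}d_rF^{(r)}$. Here the $d_r$ are bounded periodic functions on $\Sigma$, independent of $k$, and $1/d_{q+1}$ is bounded. We claim that such expressions are dense in $L^2_k(\Sigma)$, except for finitely many $k$.

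Given $\varphi\in L^2_k(\Sigma)$, consider along $\Sigma$ the system
\[
 \frac{\mathrm dF_r}{\mathrm dt}=\gamma'(t)F_{r+1}\quad(0\le r\le q),\qquad \sum_{r=0}^{q+1}d_rF_r=\varphi .
\]
After elimination of $F_{q+1}$ this is a linear system of order $q+1$ with bounded periodic coefficients. It has a $k$-quasiperiodic solution unless $e^{ikL}$ is one of its at most $q+1$ Floquet multipliers.

Differentiation is bijective on $\mathcal E_k$, so we can choose $G_N\in\mathcal E_k$ with $G_N^{(q+1)}\to F_{q+1}$ in $L^2_k(\Sigma)$. Since $e^{ikL}\ne1$, the map $\mathrm d/\mathrm dt\colon H_k^1(\Sigma)\to L^2_k(\Sigma)$ is an isomorphism. It follows successively that $G_N^{(r)}\to F_r$ for all $r$. This proves the claim.

The Robin case is now settled. The same isomorphism shows that the traces $v_F|_\Sigma$ are dense in $H^1_k(\Sigma)$, and hence in $L_k^2(\Sigma)$.
\end{proof}

\section{Main results on absolute continuity}\label{sec:main}

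\subsection{Periodic edges}

\begin{thm}\label{thm:edge}
Assume Hypothesis~\ref{hyp}, let $B>0$, and let $\beta\in L^\infty(\Sigma)$ be real and periodic. Then the spectra of $\sfA_{\rm D}$ and $\sfA_{{\rm R},\beta}$, on either side of $\Sigma$, are purely absolutely continuous. More precisely, each $E\in\R$ is an eigenvalue of the fibre operator for at most finitely many $k\in[0,\omega)$.
\end{thm}

\begin{proof}
Let $E\notin\cL$. By Theorem~\ref{thm:complete} and Lemma~\ref{lem:dual} there is a complex $k$ for which $E$ is not an eigenvalue of $\sfA(k)$. By Lemma~\ref{lem:fredholm} the set of exceptional $k$ is then discrete in $\C$. For $E\in\cL$ we use Proposition~\ref{prop:landau} and Lemma~\ref{lem:dual}. Lemma~\ref{lem:ac} completes the proof.
\end{proof}

\subsection{Periodic leaky wires}

\begin{thm}\label{thm:wire}
Assume Hypothesis~\ref{hyp}, let $B>0$, and let $\alpha\in L^\infty(\Sigma)$ be periodic and positive almost everywhere. Then the following holds.
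\begin{itemize}
\item[\rm(i)] For $g\ne0$ the operator $\sfA_{g\alpha}$ has no singular continuous spectrum, and no Landau level is an eigenvalue of $\sfA_{g\alpha}$.
\item[\rm(ii)] For all $g\in\R$ outside a countable set, the spectrum of $\sfA_{g\alpha}$ is purely absolutely continuous.
\item[\rm(iii)] For $q\in\N_0$ and $\varepsilon>0$ there is $g_0$ such that the spectrum of $\sfA_{g\alpha}$ in $[\Lambda_q+\varepsilon,\Lambda_{q+1}]$ is purely absolutely continuous for all $g\ge g_0$.
\end{itemize}
\end{thm}

For real $k$ let $\cD=\cH^1_k(\R^2)$, and let $\mathsf t\colon\cD\to L^2_k(\Sigma)$ be the trace map. It is compact, and its range is $H_k^{1/2}(\Sigma)$. Let $P_p$ be the eigenprojection of $\sfA_0(k)$ for $\Lambda_p$. We norm $\cD^*$ by $\|\ell\|_*^2=\sum_p\|P_p\ell\|^2/\Lambda_p$. For $E\notin\cL$ we introduce the compact self-adjoint Birman--Schwinger operator
\[
 K(E,k):=\sqrt\alpha\,\mathsf t(\sfA_0(k)-E)^{-1}\mathsf t^*\sqrt\alpha=\sum_{p=0}^\infty\frac{K_p(k)}{\Lambda_p-E},\qquad
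 K_p(k):=\sqrt\alpha\,\mathsf tP_p\mathsf t^*\sqrt\alpha\ge0 .
\]
For $g\neq0$, the number $E$ is an eigenvalue of $\sfA_{g\alpha}(k)$ if and only if $-1/g\in\sigma(K(E,k))$.

We call a pair $(E,\mu)$, with $E\in\R\setminus\cL$ and $\mu\ne0$, \emph{flat} if $\mu\in\sigma(K(E,k))$ for all real $k$. By Lemmas~\ref{lem:fredholm} and~\ref{lem:ac}, a number $E\notin\cL$ is an eigenvalue of $\sfA_{g\alpha}$ if and only if $(E,-1/g)$ is flat.

\begin{lem}\label{lem:limit}
Let $(E_N,\mu_N)$ be flat pairs with $\mu_N<0$ and $E_N\in(\Lambda_q,\Lambda_{q+1})$, and let $E_N\to E_*>\Lambda_q$. Then $E_*<\Lambda_{q+1}$, and $\mu_N$ does not tend to zero.
\end{lem}

\begin{proof}
Choose a real $k$ such that the completeness in $H_k^1(\Sigma)$ from Proposition~\ref{prop:landau} holds at the level $\Lambda_{q+1}$. By Theorem~\ref{thm:edge} we may also require that $E_*$ is not an eigenvalue of the Dirichlet fibre operators on $\Omega_+$ and $\Omega_-$.

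Let $K(E_N,k)\tau_N=\mu_N\tau_N$ and $\ell_N:=\mathsf t^*\sqrt\alpha\,\tau_N$, normalized by $\|\ell_N\|_*=1$. Then
\[
 \sum_p\frac{\|P_p\ell_N\|^2}{\Lambda_p-E_N}=\mu_N\|\tau_N\|^2<0 ,
\]
and since $E_N>0$ this gives
\begin{equation}\label{eq:ineq}
 1-\sum_{p\le q}\frac{\|P_p\ell_N\|^2}{\Lambda_p}\le\sum_{p>q}\frac{\|P_p\ell_N\|^2}{\Lambda_p-E_N}\le\sum_{p\le q}\frac{\|P_p\ell_N\|^2}{E_N-\Lambda_p}\le C .
\end{equation}
In particular, $|\mu_N|\,\|\tau_N\|^2\le C$.

Passing to a subsequence, we may assume that $\ell_N\to\ell$ weakly in $\cD^*$. The limit annihilates $\ker\mathsf t$. Let $\tilde\chi(x)$ be a smooth compactly supported function which equals one near $\Sigma$. By elliptic regularity $\tilde\chi P_p$ is compact from $L^2$ to $\cD$. Hence $P_p\ell_N=(\tilde\chi P_p)^*\ell_N$ converges in norm to $P_p\ell$. Now \eqref{eq:ineq} shows that $\ell\ne0$.

Suppose that $E_*=\Lambda_{q+1}$. Then \eqref{eq:ineq} forces $P_{q+1}\ell=0$. So $\ell$, viewed as a functional on $H_k^{1/2}(\Sigma)$, vanishes on the traces of all eigenfunctions for $\Lambda_{q+1}$. These are dense, which contradicts $\ell\neq0$.

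Suppose that $E_*<\Lambda_{q+1}$ and $\mu_N\to0$. The functions $u_N:=(\sfA_0(k)-E_N)^{-1}\ell_N$ converge weakly in $\cD$ to $u:=(\sfA_0(k)-E_*)^{-1}\ell\ne0$. Moreover,
\[
 \|\sqrt\alpha\,\mathsf tu_N\|^2=\mu_N^2\|\tau_N\|^2\le C|\mu_N|\to0 .
\]
So $u|_\Sigma=0$. As $\ell$ annihilates $\ker\mathsf t$, the restriction of $u$ to $\Omega_+$ or to $\Omega_-$ is a Dirichlet eigenfunction with eigenvalue $E_*$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wire}]
(i) Let $\sfA_{g\alpha}(k)u=\Lambda_qu$ with real $k$. Testing against $W_{k_j}$ gives $\int_{\Sigma^0}\alpha u\,\ov{W_{k_j}}=0$ for all $j$. For all but finitely many $k\in[0,\omega)$, Proposition~\ref{prop:landau} yields $u|_\Sigma=0$, and then Theorem~\ref{thm:edge} yields $u=0$ on $\Omega_\pm$. Now apply Lemma~\ref{lem:ac}.

(iii) Otherwise, by (i), there are flat pairs $(E_N,-1/g_N)$ with $g_N\to\infty$ and $E_N\in[\Lambda_q+\varepsilon,\Lambda_{q+1})$. A subsequence contradicts Lemma~\ref{lem:limit}.

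(ii) By (i) it suffices to show that there are only countably many flat pairs. Suppose that this is false. Fix a real $k_0$ for which the traces in Proposition~\ref{prop:landau} are complete at every Landau level. Then all $K_p:=K_p(k_0)$ are injective. Write $K(E):=K(E,k_0)$.

The non-zero eigenvalues of $K(E)$ lie on countably many real-analytic branches \cite[Chapter~VII]{K95}. So one branch $\mu(E)\neq0$ contains uncountably many flat pairs. For each real $k$ we apply the analytic Fredholm theorem to $E\mapsto K(E,k)-\mu(E)$. It shows that all points of this branch are flat, and so are all points of its analytic continuations as a non-zero eigenvalue. With a suitable normalized eigenvector $\tau=\tau(E)$ we have
\begin{equation}\label{eq:FH}
 \mu'(E)=\sum_p\frac{(K_p\tau,\tau)}{(\Lambda_p-E)^2}\ge0 .
\end{equation}
Let $\Lambda_r$ be the first Landau level to the right of the interval on which $\mu$ is defined. We continue the branch to the right as far as possible, say up to $E_*\le\Lambda_r$. If $E_*<\Lambda_r$, then the monotone function $\mu$ has a finite limit at $E_*$. This limit is zero, for otherwise the branch could be continued further.

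\emph{Case 1: $\mu<0$.} Here $r\ge1$, because $K(E)\ge0$ for $E<\Lambda_0$. As $E\uparrow E_*$, either $E_*=\Lambda_r$ or $\mu(E)\to0$. Both alternatives contradict Lemma~\ref{lem:limit}.

\emph{Case 2: $\mu>0$.} By monotonicity $E_*=\Lambda_r$. Put $\eta:=\Lambda_r-E$ and write $K(E)=K_r/\eta+\widetilde K(E)$. The operator $\widetilde K(E)$ is compact and analytic near $\Lambda_r$, with norm at most $C_1$. From \eqref{eq:FH} we obtain
\begin{equation}\label{eq:ode}
 \eta\,\mu'\ge\frac{(K_r\tau,\tau)}\eta=\mu-(\widetilde K\tau,\tau).
\end{equation}
If $\mu$ stayed bounded, then $(K_r\tau,\tau)=O(\eta)$. As $K_r$ is injective, $\tau$ would tend weakly to zero, and so $(\widetilde K\tau,\tau)\to0$. Then \eqref{eq:ode} would give $\mu'\ge c/\eta$ with $c>0$, which is incompatible with boundedness. Hence $\mu\to\infty$.

By \eqref{eq:ode}, the function $\eta(\mu-C_1)$ is non-decreasing in $E$. It is bounded, and it is positive near $\Lambda_r$. So $\lambda(E):=\eta\mu(E)$ has a positive limit at $\Lambda_r$. Now $\lambda(E)$ is an eigenvalue of the compact self-adjoint operator $(\Lambda_r-E)K(E)$, which is analytic across $\Lambda_r$. Therefore $\lambda$ extends analytically across $\Lambda_r$.

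For each real $k$, the analytic Fredholm theorem shows that $\lambda(E)$ remains in the spectrum of $(\Lambda_r-E)K(E,k)$. For $E$ slightly larger than $\Lambda_r$ we thus obtain a branch of flat pairs $(E,\lambda(E)/(\Lambda_r-E))$ with negative second component. This was excluded in Case~1.
\end{proof}

For a straight wire with a modulated strength there are no exceptional couplings.

\begin{prop}\label{prop:line}
Let $\Sigma=\{x=0\}$, and let $\alpha\in L^\infty(\Sigma)$ be periodic with $\inf\alpha>0$. Then the spectrum of $\sfA_{g\alpha}$ is purely absolutely continuous for every $g\ne0$.
\end{prop}

\begin{proof}
Let $E\in\R\setminus\cL$. By Theorem~\ref{thm:wire}\,(i) and Lemmas~\ref{lem:fredholm} and~\ref{lem:ac}, it suffices to find one complex $k$ for which $E$ is not an eigenvalue of $\sfA_{g\alpha}(k)$. Take $k$ as in Theorem~\ref{thm:complete}, with $b\in\omega\N$. The set of the $a_j$ is then symmetric about zero.

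An eigenfunction $u$ gives a non-zero periodic function $\varphi=e^{-iky}\alpha u|_\Sigma$ with
\begin{equation}\label{eq:line}
 (g\alpha)^{-1}\varphi+M\varphi=0 .
\end{equation}
Here $M$ multiplies $e^{ij\omega y}$ by $G(k_j)$, and $G(\kappa)$ is the Green function of $\mathsf h(\kappa)-E$ at $(0,0)$. We have $G(-\bar\kappa)=\ov{G(\kappa)}$. For $\Re\kappa\ge0$ the solutions decaying on the left and on the right are $X_\kappa^+$ and $X_\kappa^++s(\kappa)X_\kappa^-$. So Proposition~\ref{prop:laplace}\,(i) gives
\[
 2\kappa G(\kappa)=1+O(|\kappa|^{-1})+s(\kappa)^{-1}\big(1+O(|\kappa|^{-1})\big).
\]
By \eqref{eq:ssmall}, for large $b$ we have $|G(k_j)|\ge e^{\omega b/5}$ if $|a_j|<b$, and $|G(k_j)|\le C/b$ if $|a_j|>b$.

Split $\varphi=\varphi_1+\varphi_2$ according to these two ranges of $j$. Equation \eqref{eq:line} gives $\|\varphi_1\|\le Ce^{-\omega b/5}\|\varphi\|$. We then pair \eqref{eq:line} with $\varphi_2$ and use that $(g\alpha)^{-1}$ is uniformly definite. This gives $\|\varphi_2\|^2\le Cb^{-1}\|\varphi\|^2$. For large $b$ it follows that $\varphi=0$, a contradiction.
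\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:laplace}}\label{app}

\emph{Step 1: an expansion with exponentially small error.} Write $e^{-t^2-2\eta t}=\sum_je_j(\eta)t^j$, where $\eta$ ranges over a compact subset of $\C$. Then $e_j(-\eta)=(-1)^je_j(\eta)$, and $|e_j(\eta)|\le C_A(2A)^{-j}$ for every $A\ge1$. Let $(-\mu)_j$ be the Pochhammer symbol. We claim that, for $\mu\in\R$ and every $M>0$,
\begin{equation}\label{eq:exp}
 (2\zeta)^{-\mu}H_\mu(\zeta+\eta)=\sum_{j\le|\zeta|}(-\mu)_j\,e_j(\eta)(2\zeta)^{-j}+O(e^{-M|\zeta|})
\end{equation}
as $|\zeta|\to\infty$ with $\Re\zeta\ge0$.

Of the two rays $\arg t=\pm\pi/8$, choose one on which $\Re(\zeta t)\ge|\zeta||t|/3$. Put $N=\lfloor|\zeta|\rfloor$ and $r_N(t)=e^{-t^2-2\eta t}-\sum_{j\le N}e_j(\eta)t^j$. On the ray,
\[
 |r_N(t)|\le C_A(|t|/A)^{N+1}.
\]
For $|t|\le A$ this follows by summing the tail of the series. For $|t|\ge A$ it follows by estimating the partial sum, since the exponential is bounded on the ray. Rotating the path in \eqref{eq:Hint} onto the ray, we obtain
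\[
 H_\mu(\zeta+\eta)=\sum_{j\le N}(-\mu)_j\,e_j(\eta)(2\zeta)^{\mu-j}+\frac1{\Gamma(-\mu)}\int t^{-\mu-1}r_N(t)e^{-2\zeta t}\dd t .
\]
This holds first for $\Re\mu<0$, and then by analytic continuation for $\Re\mu<N+1$. For real $\mu$ the integral is bounded by
\[
 C_AA^{-N-1}\Gamma(N+1-\mu)\big(2|\zeta|/3\big)^{\mu-N-1}\le C_A'|\zeta|^{C}\big(3/(2A)\big)^N .
\]
As $A$ is arbitrary, \eqref{eq:exp} follows.

\emph{Step 2: application to $p^\pm$.} For $p^+$ we use \eqref{eq:exp} with $\mu=\nu$, and with $(\zeta,\eta)=(-\kappa,x)$ or $(\kappa,-x)$ according to the sign of $\Re\kappa$. By parity both choices give the same sum. For $p^-$ we take $\mu=-\nu-1$ and $(\zeta,\eta)=(-i\kappa,ix)$. With $\lambda:=\mp\kappa$ the result is
\begin{equation}\label{eq:pexp}
 p^\pm(x,\kappa)=1+\sum_{1\le j\le|\lambda|}b^\pm_j(x)\lambda^{-j}+O(e^{-M|\lambda|}),
\end{equation}
where $b_j^+(x)=2^{-j}(-\nu)_j\,e_j(x)$ and $b_j^-(x)=(i/2)^j(\nu+1)_j\,e_j(ix)$. For every $A$ we have $|b_j^\pm(x)|\le C_A\,j!\,A^{-j}$, locally uniformly in $x\in\C$. This proves (i), and it shows that
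\[
 R^\pm(t,x):=\sum_{j\ge1}b_j^\pm(x)\frac{t^{j-1}}{(j-1)!}
\]
is entire.

In the sectors specified in (ii) we have $\Re(\lambda T^\pm)\ge|\lambda||T|/5$. We integrate $R^\pm(t,x)e^{-\lambda t}$ from $0$ to $T^\pm$ term by term. The terms with $j>|\lambda|$ contribute at most $C_A\sum_{j>|\lambda|}(|T|/A)^j$, which is $O(e^{-M|\lambda|})$ for large $A$. For $j\le|\lambda|$ we extend the integral to the whole ray through $T^\pm$ and get
\[
 \bigg|\int_0^{T^\pm}\frac{t^{j-1}e^{-\lambda t}}{(j-1)!}\dd t-\lambda^{-j}\bigg|
 \le\int_{|T|}^\infty\frac{t^{j-1}e^{-|\lambda|t/5}}{(j-1)!}\dd t
 \le e^{-|\lambda||T|/10}\Big(\frac{10}{|\lambda|}\Big)^j .
\]
For these $j$ we have $|b_j^\pm|\le C_A(|\lambda|/A)^j$. Taking $A\ge20$, we see that the errors add up to $O(e^{-|\lambda||T|/10})$. Comparison with \eqref{eq:pexp} proves (ii). \qed

\end{document}
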